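\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dE}{d_{\mathrm{Euclidean}}}
\newcommand{\dT}{d_{\mathrm{Teich}}}

\begin{document}

\title{A Short Proof of the H\"older Comparison between Period Coordinates and Teichm\"uller Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Frankel proved that, over a compact subset of Teichm\"uller space, the Teichm\"uller distance between the surfaces underlying two unit area quadratic differentials is bounded by a constant times a power of their distance in period coordinates. We give a short proof, which integrates a derivative estimate along a single straight segment. Outside three cases of low complexity, the proof also doubles the exponent.
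\end{abstract}

\tableofcontents

\section{Introduction and Statement of Main Result}

\subsection{Preliminaries}

Let $\T_{g,n}$ be the Teichm\"uller space of genus $g$ surfaces with $n$ marked points, where $3g-3+n>0$, and let $\dT$ be its Teichm\"uller metric. A cotangent vector at $X$ is a quadratic differential $q$ on $X$ that is holomorphic except for possible simple poles at the marked points. The nonzero ones form a complex manifold $QD(\T_{g,n})$ of dimension $N=6g-6+2n$. We write its points as $(X,q)$, or just $q$.

Each $q$ defines a flat cone metric on $X$, of area $\|q\|=\int_X|q|$. Its \emph{singularities} are the zeros of $q$ and the marked points. A \emph{saddle connection} is a straight segment that runs between singularities and has none in its interior. Put
$$k=4g-4+n.$$
We call $q$ \emph{principal} if it has $k$ simple zeros and $n$ simple poles.

\subsection{Period Coordinates and the Main Theorem}

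The \emph{period} of a saddle connection is the integral of $\sqrt q$ along it. Near a principal differential, the periods of $N$ suitable saddle connections are holomorphic coordinates. Measuring paths in such coordinates gives a path metric $\dE$ on $QD(\T_{g,n})$; see Definition \ref{DefEuclid}. The coordinates degenerate when singularities collide, and the theorem below controls the conformal structure through these collisions.

\begin{theorem}\label{Main}
Let $3g-3+n>0$. Put $a_n=1$ if $n=0$ and $a_n=2$ if $n>0$, and let $\alpha=2/(2+a_nk)$. For each compact $K\subset\T_{g,n}$ there is a constant $C$ such that
$$\dT(X_1,X_2)\le C\,\dE(q_1,q_2)^{\alpha}$$
for all unit area $(X_1,q_1)$ and $(X_2,q_2)$ with $X_1,X_2\in K$. The same holds for every $\alpha\in(0,1)$ with $\alpha\le 4/(2+a_nk)$.
\end{theorem}

The first assertion is the main theorem of Frankel \cite{Fr}. The second doubles his exponent whenever $k\ge2$, that is, unless $(g,n)$ is $(0,4)$, $(0,5)$ or $(1,1)$.

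REMARK: The intrinsic metric of the unit area locus is at least $\dE$, so the theorem holds for it too. The proof uses only that the saddle connections defining the coordinates have locally bounded length. It therefore also applies to the variant of $\dE$ built in \cite{Fr} from an arbitrary locally finite cover by coordinate patches.

\subsection{Earlier Work}

Frankel's proof constructs a quasiconformal map from $X_1$ to $X_2$. It encloses clusters of singularities in polygons, uniformizes these, and applies the Beurling--Ahlfors extension. Its main estimate comes from an analysis of nested clusters in a partial compactification of strata. We need none of these steps, and we use no result of \cite{Fr}. We do borrow from it the device of removing poles by a branched cover.

The closest work to our argument concerns the derivative of the projection $(X,q)\mapsto X$. Kahn and Wright \cite{KW} express it as an integral over the orienting double cover, and McMullen \cite{McM} expresses it through integrals along arcs. Lemma \ref{LemDeriv} is a form of their formulas, adapted to the Voronoi decomposition. Kahn and Wright, and then Su and Zhang \cite{SZ}, bound the derivative by a multiple of $1/r$ times the Hodge or Avila--Gou\"ezel--Yoccoz norm, where $r$ is the length of the shortest saddle connection. The factor $1/r$ is not integrable at a collision. We obtain an integrable bound over compact subsets of $\T_{g,n}$.

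The link between periods and the piecewise linear structure on measured foliations is familiar from the theory of train tracks; see for example \cite{Fr2}.

\section{Sketch of Proof}

After passing to a branched cover, we may work with holomorphic differentials on a closed surface. An infinitesimal change of periods can be concentrated on the edges $e$ of the Voronoi decomposition. On such an edge, the distance to the zeros is an explicit function of the period $z_e$ of the dual saddle connection. In section 4 this gives
$$\|\dot X\|\le C\sum_e|\dot z_e|\,|z_e|^{\alpha-1}.$$
If $z_e$ is an affine function of $t\in[0,1]$, its term has integral at most $\frac2\alpha|\dot z_e|^\alpha$, however close $z_e$ comes to $0$.

A short path for $\dE$ may consist of very many affine pieces, and H\"older bounds cannot be summed over them. In section 5 we therefore pass to one global chart, the Dehn--Thurston coordinates of the vertical and horizontal foliations. This chart is locally Lipschitz for $\dE$, and Lipschitz bounds can be summed. In the chart, the periods $z_e$ are given locally by finitely many linear maps. So in section 6 we join the two differentials by a straight segment in this chart and integrate. The finiteness that we need is proved in Appendix A by counting intersections.

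\section{Teichm\"uller Spaces and Quadratic Differentials}

This section fixes notation and states the classical results that we use.

We first dispose of $(g,n)=(1,1)$ and $(0,4)$, where singularities cannot collide. Here $(X,q)$ is the quotient of $(\cc,dw^2)$ by a marked lattice $\zz u+\zz v$, and also by $w\mapsto-w$ if $g=0$. Periods are lattice vectors or halves of them, and locally only finitely many have bounded length. So $\dE$ is locally comparable to the Euclidean metric in $(u,v)$. Since $X$ is the point $v/u$ of the hyperbolic plane, Theorem \ref{Main} holds with exponent $1$, and hence with every smaller exponent.

From now on we exclude these two cases. Then $k\ge1$ and $2/(2+a_nk)<1$, so the second assertion of Theorem \ref{Main} contains the first.

\subsection{Period Coordinates and the Euclidean Metric}

Principal differentials form a dense open set. Let $(X,q)$ be one. Its orienting double cover $\tilde X$ is branched at every singularity, and carries an involution $\iota$ and a holomorphic $1$-form $\omega$ with $\omega^2=q$. Write $H^{odd}_1$ and $H^1_{odd}$ for the $(-1)$-eigenspaces of $\iota$. The class $[\omega]\in H^1_{odd}(\tilde X;\cc)$ is a local holomorphic coordinate on $QD(\T_{g,n})$ \cite{DH,Ve}.

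For a saddle connection $\sigma$, choose an oriented lift $\sigma'$. Then $\tilde\sigma=\sigma'-\iota\sigma'$ is a cycle. The period $z_\sigma=\frac12\int_{\tilde\sigma}\omega$ is a holomorphic function near $q$, and $|z_\sigma|$ is the length of $\sigma$. The periods $z=(z_1,\dots,z_N)$ of saddle connections $\gamma_1,\dots,\gamma_N$ are coordinates exactly when the $\tilde\gamma_j$ form a basis of $H_1^{odd}(\tilde X;\qq)$. The intersection form is nondegenerate on this space, because the two eigenspaces of $\iota$ are orthogonal.

A \emph{patch} is a compact set $P\subset QD(\T_{g,n})$ with a homeomorphism $z$ onto a convex subset of $\cc^N$ with nonempty interior, such that $z$ is a system of period coordinates of this kind on the interior of $P$. Fix a continuous function $\Theta:QD(\T_{g,n})\to(0,\infty)$. A patch is \emph{admissible} at $q\in P$ if $|z_j(q)|<\Theta(q)$ for all $j$. One takes $\Theta$ large enough that admissible patches exist everywhere.

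\begin{definition}[\cite{Fr}]\label{DefEuclid}
The metric $\dE$ is the largest path metric for which the coordinates of each patch are noncontracting near each point where the patch is admissible.
\end{definition}

Equivalently, $\dE(q,q')$ is the infimum of the lengths of \emph{polygonal paths} from $q$ to $q'$. These have finitely many sides. Each side is a straight segment in a patch that is admissible along it, and is measured in the coordinates of that patch.

\subsection{Teichm\"uller's Metric and a Branched Cover}

If a tangent vector $\dot X$ is represented by a Beltrami differential $\mu$, then it pairs with a quadratic differential $\phi$ by $\langle\dot X,\phi\rangle=\int_X\mu\phi$. The metric $\dT$ is the path metric of the norm $\|\dot X\|=\sup_{\|\phi\|\le1}|\langle\dot X,\phi\rangle|$; see \cite{Hu}.

Give the marked points of the base surface $S$ orbifold order $2$. The resulting orbifold has Euler characteristic $-k/2<0$. By Selberg's lemma it is finitely covered by a closed surface $\hat S$, of some genus $h\ge2$. The map $\hat S\to S$ has local degree $2$ at every point above a marked point, and is unbranched elsewhere. If $n=0$ we take $\hat S=S$. Pulling back gives a continuous map
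$$QD(\T_{g,n})\to QD(\T_h),\qquad (X,q)\mapsto(\hat X,\hat q),$$
where $\T_h=\T_{h,0}$. Teichm\"uller maps lift to Teichm\"uller maps, so
\begin{equation}\label{EqIsom}
\dT(\hat X_1,\hat X_2)=\dT(X_1,X_2).
\end{equation}
In particular $q\mapsto\hat q$ is injective.

The order of $q$ at an unmarked point is at most $k$. Its order $o$ at a marked point satisfies $-1\le o\le k-1$, and $\hat q$ has order $2o+2$ above that point. Thus
\begin{equation}\label{EqOrder}
\text{$\hat q$ is holomorphic, and its zeros have order at most $a_nk$.}
\end{equation}

\subsection{Coordinates from Measured Foliations}

Let $\mathcal{MF}$ be the space of measured foliations on $\hat S$. A differential $q\in QD(\T_h)$ has a vertical foliation $\F_v(q)$ and a horizontal foliation $\F_h(q)$. Their intersection numbers with a closed curve are the integrals of $|\mathrm{Re}\sqrt q|$ and $|\mathrm{Im}\sqrt q|$ along a flat geodesic representative \cite{St}.

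\begin{theorem}[Hubbard--Masur \cite{HM}, Gardiner--Masur \cite{GM}]\label{ThmGM}
The map $q\mapsto(\F_v(q),\F_h(q))$ from $QD(\T_h)$ to $\mathcal{MF}\times\mathcal{MF}$ is continuous and injective.
\end{theorem}

\begin{theorem}[Thurston; see \cite{FLP,Ha,PH}]\label{ThmDT}
There are simple closed curves $c_1,\dots,c_M$ on $\hat S$ such that $I(\F)=(i(\F,c_j))_{j=1}^M$ is injective on $\mathcal{MF}$. Dehn--Thurston coordinates give a homeomorphism $D:\mathcal{MF}\to\rr^{6h-6}\setminus\{0\}$ such that $I\circ D^{-1}$ is linear on each of finitely many closed polyhedral cones of full dimension that cover $\rr^{6h-6}$.
\end{theorem}

On each cone the linear map $I\circ D^{-1}$ is injective, so it has a linear left inverse. Hence there is a finite set $\mathcal R$ of linear maps such that
\begin{equation}\label{EqR}
D(\F)\in\{R\,I(\F):R\in\mathcal R\}\qquad\text{for all }\F\in\mathcal{MF}.
\end{equation}
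Define
$$J:QD(\T_h)\to\rr^{12h-12},\qquad J(q)=\big(D(\F_v(q)),D(\F_h(q))\big).$$
By Theorem \ref{ThmGM} and invariance of domain, $J$ is a homeomorphism onto an open set. For $q\in QD(\T_{g,n})$ put $\hat J(q)=J(\hat q)$. The map $\hat J$ is continuous and injective.

\subsection{The Voronoi Decomposition}

Let $(X,q)\in QD(\T_h)$, and let $\rho:X\to[0,\infty)$ be the flat distance to the set of zeros. We recall the following from Masur and Smillie \cite[\S4]{MS}. The points with more than one shortest path to the zeros form a finite graph with straight edges, the \emph{Voronoi edges}. Each complementary cell is a disk, star-shaped about the one zero that it contains. The vertices have valence at least $3$, so there are at most $18h-18$ edges.

Each Voronoi edge $e$ has a dual saddle connection, whose period we call $z_e$. The two shortest paths from an interior point of $e$ to the zeros are the legs of a flat isosceles triangle, possibly degenerate, whose base is this saddle connection. So for a suitable arclength parameter $s$ on $e$,
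\begin{equation}\label{EqRho}
\rho=\sqrt{s^2+|z_e|^2/4}\qquad\text{on }e.
\end{equation}
In particular $|z_e|$ is at most twice the flat diameter. The dual saddle connections are the edges of a cell decomposition of $X$, the Delaunay decomposition. When $q$ is principal, their cycles therefore span $H_1^{odd}(\tilde X;\qq)$, and some of the $z_e$ form a system of period coordinates.

\section{Perturbing Quadratic Differentials}

In this section we fix $(X_*,q_*)\in QD(\T_h)$, whose zeros have order at most $m$, and a number $\alpha\in(0,1)$ with $\alpha\le4/(m+2)$. Constants $C$ depend only on these data and may change from line to line.

\begin{lemma}\label{LemPoint}
There is a neighborhood $U$ of $q_*$ such that, for all $(X,q)\in U$ and all holomorphic quadratic differentials $\phi$ on $X$ with $\|\phi\|\le1$,
$$|\phi/q|\le C\rho^{\alpha-2}.$$
\end{lemma}

Proof: Cover $X_*$ by finitely many small disks $\{|\zeta|<1\}$, where each coordinate $\zeta$ is defined on a neighborhood of $\{|\zeta|\le2\}$ in which $q_*$ vanishes at most at $\zeta=0$. These coordinates extend to the nearby fibers of the universal curve, and the unit disks still cover. If $U$ is small, Hurwitz's theorem shows that in each chart every $q\in U$ has the form
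\begin{equation}\label{EqChart}
q=u(\zeta)p(\zeta)\,d\zeta^2,\qquad C^{-1}\le|u|\le C\quad\text{on }\{|\zeta|\le2\},
\end{equation}
where $p$ is a monic polynomial of degree $j\le m$ with roots in $\{|\zeta|<1/2\}$. In particular $\rho$ is uniformly bounded. The mean value inequality gives $|\phi/d\zeta^2|\le1/\pi$ on the unit disk, so $|\phi/q|\le C/|p|$ there. This settles the case $j=0$.

Suppose $j\ge1$ and $|\zeta_0|<1$. Let $a$ be a root of $p$ nearest to $\zeta_0$, so that $|\zeta_0-a|\le|p(\zeta_0)|^{1/j}$. For $\zeta$ on the segment $[\zeta_0,a]$ and any root $b$, we have $|\zeta-b|\le2|\zeta_0-b|$. Hence $|p|\le2^j|p(\zeta_0)|$ on this segment. Its flat length is at least $\rho(\zeta_0)$, so
$$\rho(\zeta_0)\le C\,|p(\zeta_0)|^{\frac1j+\frac12}.$$
Thus $1/|p|\le C\rho^{\frac4{j+2}-2}\le C\rho^{\alpha-2}$, since $\alpha\le 4/(j+2)$ and $\rho$ is bounded. $\Box$

\begin{lemma}\label{LemDeriv}
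Let $(X_t,q_t)$ be a smooth path of principal differentials in $QD(\T_h)$, passing through $(X,q)$ at $t=0$. Let dots denote derivatives at $t=0$. For every holomorphic quadratic differential $\phi$ on $X$,
$$|\langle\dot X,\phi\rangle|\le\frac12\sum_e|\dot z_e|\int_e|\phi/q|\,ds,$$
where $e$ runs over the Voronoi edges of $q$.
\end{lemma}

Proof: Triangulate $(X,q)$ by saddle connections. The triangulation persists for small $t$, and gives maps $f_t:X\to X_t$ that are affine on each triangle. Lift them to the orienting double covers and put $\eta=\frac d{dt}\big|_{t=0}f_t^*\omega_t$. This is a closed $1$-form on $\tilde X$, locally the differential of a continuous piecewise affine function. Its integral along a path between zeros is the derivative of the period of that path.

The form $\beta=\phi/\omega$ is holomorphic on $\tilde X$, because at each branch point $\omega$ has a double zero and the pullback of $\phi$ vanishes to order at least $2$. On a triangle write $\omega=dw$ and $\eta=a\,dw+b\,d\bar w$. Then $f_t$ has Beltrami coefficient $tb+o(t)$, and $\eta\wedge\beta=b\,(\phi/q)\,d\bar w\wedge dw$. Since $d\bar w\wedge dw$ is $2i$ times the area form and the cover has degree $2$,
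$$4i\,\langle\dot X,\phi\rangle=\int_{\tilde X}\eta\wedge\beta.$$

Each Voronoi cell lifts to a disk $V$. On $V$ write $\eta=dH$, with $H=0$ at the zero of $\omega$ in $V$. By Stokes' theorem, $\int_V\eta\wedge\beta=\int_{\partial V}H\beta$. Each lift $\tilde e$ of a Voronoi edge $e$ occurs twice in these boundaries, with opposite orientations. The two boundary values of $H$ on $\tilde e$ differ by the integral of $\eta$ along a lift of the dual saddle connection, which is $\pm\dot z_e$. Therefore
$$4i\,\langle\dot X,\phi\rangle=\sum_{\tilde e}\pm\dot z_e\int_{\tilde e}\beta.$$
Each $e$ has two lifts, and $|\beta|=|\phi/q|\,ds$ along them. $\Box$

\begin{corollary}\label{CorSpeed}
If the differential $q$ in Lemma \ref{LemDeriv} lies in $U$, then
$$\|\dot X\|\le C\sum_e|\dot z_e|\,|z_e|^{\alpha-1}.$$
\end{corollary}

Proof: Let $\|\phi\|\le1$. By Lemma \ref{LemPoint} and (\ref{EqRho}),
$$\int_e|\phi/q|\,ds\le C\int_{-\infty}^\infty\big(s^2+|z_e|^2/4\big)^{(\alpha-2)/2}\,ds=C'|z_e|^{\alpha-1}.$$
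The integral converges because $\alpha<1$. Now apply Lemma \ref{LemDeriv}. $\Box$

\section{Comparing Periods with Foliation Coordinates}

The two propositions of this section follow from one finiteness statement, which is proved in Appendix A.

\begin{lemma}\label{LemFinite}
Let $W\subset QD(\T_{g,n})$ be relatively compact and let $L>0$. There are a finite set $\mathcal L$ of linear forms on $\cc^N$ and a finite set $\mathcal A$ of $\rr$-linear maps $\cc^N\to\rr^{12h-12}$ with the following properties. Suppose $q\in W$ is principal, and $z$ is a system of period coordinates given by saddle connections of $q$ shorter than $L$. Then:
\begin{enumerate}
\item For each saddle connection $\sigma$ of $q$ shorter than $L$, there is $\ell\in\mathcal L$ with $z_\sigma=\ell(z)$ near $q$.
\item $\hat J(q)=Az(q)$ for some $A\in\mathcal A$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{PropLip}
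Let $W\subset QD(\T_{g,n})$ be open and relatively compact. There is $C_1>0$ such that $|\hat J(q)-\hat J(q')|\le C_1l$ whenever $q$ and $q'$ are joined by a polygonal path of length $l$ in $W$.
\end{proposition}

Proof: Apply Lemma \ref{LemFinite} with $L>\sup_W\Theta$. It is enough to treat one side $q_t$ of the path. By convexity of its patch and continuity of $\hat J$, we may assume that this side lies in the interior of the patch. The function $t\mapsto\hat J(q_t)$ is continuous, and at each time it agrees with one of the finitely many affine functions $t\mapsto Az(q_t)$. Two distinct affine functions agree at most once. So $\hat J(q_t)$ is piecewise affine, with speed at most $\max_{A\in\mathcal A}\|A\|\cdot|\dot z|$. $\Box$

\begin{proposition}\label{PropLinear}
Let $B$ be an open ball whose closure lies in the image of $J$. There are a finite union $Z$ of proper linear subspaces of $\rr^{12h-12}$ and a finite set $\Lambda$ of $\rr$-linear maps $\rr^{12h-12}\to\cc$ such that, for each $x\in B\setminus Z$:
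\begin{enumerate}
\item The differential $q=J^{-1}(x)$ is principal, and $J^{-1}$ is smooth near $x$.
\item For each Voronoi edge $e$ of $q$, the function $z_e\circ J^{-1}$ agrees near $x$ with some $\lambda\in\Lambda$.
\end{enumerate}
\end{proposition}

Proof: Apply Lemma \ref{LemFinite} with $(g,n)=(h,0)$, so that $\hat J=J$. Take $W=J^{-1}(B)$, and take $L$ larger than twice every flat diameter in $W$. Let $\Lambda$ consist of the nonzero maps $\ell\circ A^{-1}$ with $\ell\in\mathcal L$ and $A\in\mathcal A$ invertible. Let $Z$ be the union of the following subspaces:
\begin{itemize}
\item the images of the noninvertible $A\in\mathcal A$;
\item the kernels of $A_1^{-1}-A_2^{-1}$, for distinct invertible $A_1,A_2\in\mathcal A$;
\item the kernels of the maps in $\Lambda$.
\end{itemize}

Let $x=J(q)\in B\setminus Z$, and suppose first that $q$ is principal. Choose period coordinates $z$ from among the $z_e$. At each $q'$ near $q$ we have $J(q')=Az(q')$ for some $A\in\mathcal A$, and $A$ is invertible because $J(q')\notin Z$. The candidates $A^{-1}x$ for $z(q)$ are pairwise distinct. By continuity, a single $A$ therefore gives $z=A^{-1}\circ J$ near $q$. So $J^{-1}$ is smooth near $x$. By part 1 of Lemma \ref{LemFinite}, the period of each saddle connection of $q$ shorter than $L$ equals $\lambda\circ J$ near $q$, for some $\lambda\in\Lambda$. This applies to each $z_e$.

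Now suppose that $q$ has a multiple zero. Take principal differentials $q_i\to q$. Two zeros of $q_i$ collide, so $q_i$ has a saddle connection whose length tends to $0$. By the previous paragraph, for large $i$ this length is $|\lambda_i(J(q_i))|$ with $\lambda_i\in\Lambda$. Since $\Lambda$ is finite, $\lambda(x)=0$ for some $\lambda\in\Lambda$. This contradicts $x\notin Z$. $\Box$

\section{Integrating along a Segment}

\begin{proposition}\label{PropHolder}
Let $q_*\in QD(\T_h)$ have zeros of order at most $m$, and let $\alpha\in(0,1)$ satisfy $\alpha\le4/(m+2)$. There are an open ball $B$ centered at $J(q_*)$ and a constant $C_2$ such that
$$\dT(X,X')\le C_2\,|J(q)-J(q')|^\alpha\qquad\text{for all }(X,q),(X',q')\in J^{-1}(B).$$
\end{proposition}

Proof: Choose $B$ with closure in $J(U)$, where $U$ is as in Lemma \ref{LemPoint}. Take $Z$ and $\Lambda$ from Proposition \ref{PropLinear}. Put $x=J(q)$ and $v=J(q')-x$. By continuity we may assume $x\notin Z$. Then $x+tv\in Z$ for only finitely many $t\in[0,1]$.

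The path $(X_t,q_t)=J^{-1}(x+tv)$ is continuous. At all but these finitely many times it is smooth and principal, and Corollary \ref{CorSpeed} gives
$$\|\dot X_t\|\le(18h-18)\,C\sum_{\lambda}|\lambda(v)|\,|\lambda(x)+t\lambda(v)|^{\alpha-1},$$
where the sum is over the $\lambda\in\Lambda$ with $\lambda(v)\ne0$. For complex numbers $a$ and $b\neq0$,
$$\int_0^1|b|\,|a+tb|^{\alpha-1}\,dt\le|b|^\alpha\int_0^1|t+\mathrm{Re}(a/b)|^{\alpha-1}\,dt\le\frac2\alpha\,|b|^\alpha.$$
Hence $\dT(X,X')\le\int_0^1\|\dot X_t\|\,dt\le C_2|v|^\alpha$. $\Box$

Proof of Theorem \ref{Main}: Let $\alpha\in(0,1)$ with $\alpha\le4/(2+a_nk)$, and fix $q_*\in QD(\T_{g,n})$. By (\ref{EqOrder}), Proposition \ref{PropHolder} applies to $\hat q_*$ with $m=a_nk$, and gives $B$ and $C_2$. Choose a relatively compact open neighborhood $W$ of $q_*$ with $\hat J(W)\subset B$, and take $C_1$ from Proposition \ref{PropLip}.

Since $\hat J$ is continuous and injective, there is $r>0$ such that $|\hat J-\hat J(q_*)|\ge2r$ on $\partial W$. Let $W'$ be the set of points of $W$ where $|\hat J-\hat J(q_*)|<r$. By Proposition \ref{PropLip}, a polygonal path of length less than $r/C_1$ that starts in $W'$ cannot reach $\partial W$. So if $q_1\in W'$ and $\dE(q_1,q_2)<r/C_1$, then $q_2\in W$ and $|\hat J(q_1)-\hat J(q_2)|\le C_1\dE(q_1,q_2)$. By (\ref{EqIsom}) and Proposition \ref{PropHolder},
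$$\dT(X_1,X_2)=\dT(\hat X_1,\hat X_2)\le C_2C_1^\alpha\,\dE(q_1,q_2)^\alpha.$$

The unit area differentials over $K$ form a compact set, which is covered by finitely many of the sets $W'$. This proves the theorem for all pairs with $\dE(q_1,q_2)<\epsilon$, for some $\epsilon>0$. For the remaining pairs it holds with $C=\epsilon^{-\alpha}\,\mathrm{diam}(K)$. $\Box$

\appendix

\section{Finiteness of the Linear Relations}

Proof of Lemma \ref{LemFinite}: Below, ``bounded'' means bounded in terms of $W$ and $L$.

The closure of $\{\hat q:q\in W\}$ is covered by finitely many neighborhoods with charts as in (\ref{EqChart}). A noncontractible loop must cross one of the annuli $\{1\le|\zeta|\le2\}$, where the differential is bounded below. So there is $\delta>0$ such that, for $q\in W$, every noncontractible loop in $(\hat X,\hat q)$ is longer than $2\delta$. Since $\hat q$ is holomorphic, its metric is nonpositively curved, and geodesics with the same endpoints in the universal cover coincide. Consequently:
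\begin{itemize}
\item[$(*)$] Two points of $\hat X$ are joined by at most one geodesic of length at most $\delta$. In particular, such geodesics are embedded.
\end{itemize}

PART 1. Let $\sigma$ and $\tau$ be distinct saddle connections of $q$ shorter than $L$. Cut all their lifts to $\hat X$ into a bounded number of pieces of length at most $\delta$. Since $\sigma$ and $\tau$ share no segment, $(*)$ shows that a piece over $\sigma$ meets a piece over $\tau$ at most once. So $\sigma\cap\tau$ has a bounded number of points. Each of these contributes at most $4$ in absolute value to the algebraic intersection number $\tilde\sigma\cdot\tilde\tau$ on $\tilde X$, which is therefore bounded.

Let $\gamma_1,\dots,\gamma_N$ be the saddle connections that define $z$, and write $[\tilde\sigma]=\sum_jy_j[\tilde\gamma_j]$. Then
$$\sum_j(\tilde\gamma_i\cdot\tilde\gamma_j)\,y_j=\tilde\gamma_i\cdot\tilde\sigma\qquad(1\le i\le N).$$
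This linear system has bounded integer coefficients, and its matrix is invertible because the intersection form is nondegenerate. So there are only finitely many possible vectors $y$. Since $z_\sigma=\sum_jy_jz_j$ near $q$, part 1 follows.

PART 2. Let $c$ be one of the curves $c_1,\dots,c_M$ of Theorem \ref{ThmDT}. Its geodesic representatives on $(\hat X,\hat q)$ have bounded length. Choose one that passes through a zero of $\hat q$, by sliding it to the boundary of a flat cylinder if necessary. Cut it at every passage through a point lying over a singularity of $q$. There are boundedly many such points, and by $(*)$ a subarc of length at most $\delta$ visits each at most once. So we obtain a bounded number of segments. They project to saddle connections $\sigma_1,\dots,\sigma_p$ of $q$ of bounded length, and
$$i(\F_v(\hat q),c)=\sum_{j=1}^p\pm\mathrm{Re}\,z_{\sigma_j}(q),\qquad i(\F_h(\hat q),c)=\sum_{j=1}^p\pm\mathrm{Im}\,z_{\sigma_j}(q)$$
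for suitable signs. Apply part 1 with a larger value of $L$. It shows that the pair $\big(I(\F_v(\hat q)),I(\F_h(\hat q))\big)$ is the image of $z(q)$ under one of finitely many $\rr$-linear maps. By (\ref{EqR}), the same is true of $\hat J(q)$. $\Box$

\end{document}
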